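\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\LL}{{\mathtt L}}
\newcommand{\osp}{\mathrm{osp}}
\newcommand{\fsp}{\mathrm{sp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\at}[1]{\langle #1\rangle}

\begin{document}
\title[Tilting modules of $\osp(2|2n)$]
{A self-duality approach to the tilting modules of $\osp(2|2n)$}
\author{Claude}
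\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Wang and Zhang obtained the finite-dimensional tilting modules
of $\osp(2|2n)$ by translation from typical modules, and matched them
with the canonical basis of a Fock space. We give a short proof of
their theorem. The only fact about atypical modules that it assumes is
that an atypical Kac module is not simple.
\end{abstract}

\maketitle

\section*{Introduction}

Kac \cite{K} showed that a Kac module $K(\la)$ is simple precisely
when $\la$ is typical. The atypical case is much harder. For
$\mathfrak{gl}(m|n)$, Brundan \cite{B1} treated it by building the
tilting modules from typical modules with translation functors and
comparing them with a canonical basis. Cheng, Wang and Zhang carried
out this program for $\osp(2|2n)$. Their main theorem
\cite[Theorem~3.2]{CWZ} says that an atypical tilting module $U(\la)$
is a translate of a typical module, has a Kac flag with two factors
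$K(\la)$ and $K(\la^\LL)$, corresponds to a canonical basis element,
is the projective cover of $L(\la^\LL)$, and is self-dual.

The purpose of this paper is to give a simpler proof of the whole
theorem (Theorem~\ref{main}). The main difficulty is to show that the
translated module $M$ is indecomposable. In \cite{CWZ} this is done by
producing a singular vector in a Kac module through a chain of odd
reflections. The resulting multiplicity bound is then carried over to
$U(\la)$ by the tilting reciprocity of \cite{So, B2} and an identity
relating $\LL$ to duality. The self-duality of $U(\la)$ is deduced
afterwards.

We use self-duality first. By construction $M$ is projective and
self-dual, and its highest weight line generates $K(\la)$. If $L(\la)$
were a quotient of $M$, then it would also be a submodule, and
$K(\la)$ would be simple. So the head of $M$ is $L(\la^\LL)$, and the
theorem follows. No odd reflections, reciprocity laws or general
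tilting theory are needed, and the quadratic Casimir element takes the
place of the description of the central characters.

The combinatorics also becomes shorter. In suitable coordinates $\LL$
is the predecessor map on a subset of $\Z$, and all the Chevalley
generators act by the single formula \eqref{X}. One lemma about this
formula replaces both the three constructions of
\cite[Proposition~2.3]{CWZ} and the verification of the bar involution
in \cite[Theorem~2.4]{CWZ}. We give these proofs in full and assume no
result of \cite{CWZ}.

The composition factors of the Kac modules of $\osp(2|2n)$ were first
found by van der Jeugt \cite{V}, and the projective covers were
described by Zou \cite{Z}. We recover van der Jeugt's theorem as
Corollary~\ref{vdJ}. Gruson and Serganova \cite{GS} determined the
characters of the projective modules for all orthosymplectic
supergroups, using a reciprocity law for Euler characteristics and the
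action of translation functors on simple modules. Boe, Kujawa and
Nakano \cite{BKN} used support varieties to show that tilting and
projective modules coincide in type I.

Several of our ingredients are borrowed. The Fock space comes from
\cite{CWZ}, and the plan of translating from typical weights comes from
\cite{B1, CWZ}. Cores of weights are used as in \cite{GS}. Describing
translation functors by the Casimir element is standard; see
\cite[Proposition~5.2]{CW}. Our main step is a variant of the familiar
fact that a self-dual highest weight module is simple. What is
contributed here is the observation that this step suffices, together
with the uniform treatment of the Fock space in Section~\ref{sec:fock}.

\section{Preliminaries}

\subsection{Lie superalgebra $\osp(2|2n)$}

Let $\fg=\osp(2|2n)$, $n\ge1$, with Cartan subalgebra $\fh$ and simple
roots $\epsilon-\delta_1,\delta_1-\delta_2,\dots,
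\delta_{n-1}-\delta_n,2\delta_n$. The basis
$\epsilon,\delta_1,\dots,\delta_n$ of $\fh^*$ is orthogonal, with
$(\epsilon,\epsilon)=1=-(\delta_t,\delta_t)$, and
$\rho=-n\epsilon+\sum_t(n-t+1)\delta_t$. We have
$\fg=\fg_-\oplus\fg_0\oplus\fg_+$, where $\fg_0=\C\oplus\fsp(2n)$ and
the roots of $\fg_+$ are the $\epsilon\pm\delta_t$.

Let $\cO^+$ be the category of finite-dimensional $\fg$-modules that
are sums of weight spaces with weights in
$\Z\epsilon+\sum_t\Z\delta_t$. To dispose of parity shifts, we give
each weight space the parity of the sum of its $\delta$-coordinates.
For $\la$ in the set $X_+^{1|n}$ of dominant integral weights, let
$L^0(\la)$ be the simple $\fg_0$-module of highest weight $\la$. The
Kac module $K(\la)=U(\fg)\otimes_{U(\fg_0+\fg_+)}L^0(\la)$ has a
unique simple quotient $L(\la)$. A \emph{Kac flag} is a filtration
whose factors are Kac modules. The weight $\la$ is \emph{typical} if
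$(\la+\rho,\epsilon\pm\delta_t)\neq0$ for all $t$ and both signs. We
quote one classical result.

\begin{theorem}[{\cite[Proposition~2.9]{K}}]\label{kac}
The module $K(\la)$ is simple if and only if $\la$ is typical.
\end{theorem}

Let $M^\tau$ be the dual of $M$ twisted by the Chevalley automorphism
of $\fg$, which is $-1$ on $\fh$. The functor $\tau$ is an exact
duality of $\cO^+$ that commutes with tensor products and preserves
characters. In particular $L(\la)^\tau\cong L(\la)$, and $\tau$
exchanges projective and injective modules. We call $M$
\emph{self-dual} if $M^\tau\cong M$.

\subsection{The Bruhat order}

Write $\la+\rho=a\epsilon+\sum_t s_t\delta_t$. We identify
$\la\in X_+^{1|n}$ with the pair $(a|S)$, where $a\in\Z$ and
$S=\{s_1>\dots>s_n\}$ is a set of $n$ positive integers. (In
\cite{CWZ} this pair is written $f_\la=(a|-s_1,\dots,-s_n)$.) Then
$\la$ is atypical exactly when $|a|\in S$, and in that case
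$C=S\setminus\{|a|\}$ is called its \emph{core}. The atypical weights
with core $C$ are
\[
\at{a,C}:=(a\,|\,C\cup\{|a|\}),\qquad
a\in\Z_C:=\{a\in\Z : |a|\notin C\cup\{0\}\}.
\]
We put
\[
\at{a,C}^\LL=\at{b,C},\qquad
\text{where $b$ is the predecessor of $a$ in $\Z_C$}.
\]
This is the operator $\LL$ of \cite{CWZ}. Indeed, let $\gamma$ be the
odd positive root orthogonal to $\la+\rho$. Subtracting $k\gamma$ from
$\la+\rho$ replaces $a$ by $a-k$ and the entry $|a|$ of $S$ by
$\pm(a-k)$. The result is $\fsp(2n)$-regular exactly when
$a-k\in\Z_C$.

For atypical $\la$ let $\la^{(l)}$ be the result of applying $\LL$ to
it $l$ times. The Bruhat order is given by $\la^{(l)}\prec\la$ for
$l\ge1$. A typical weight is comparable only to itself.

\section{Canonical basis on a Fock space}\label{sec:fock}

\subsection{The Fock space}

The Fock space $\cF$ of \cite{CWZ} has the $\mathbb Q(q)$-basis of
monomials $K_{(a|S)}=v_a\otimes w_S$, $(a|S)\in X_+^{1|n}$. Let
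$[k\in S]$ be $1$ if $k\in S$ and $0$ otherwise. If $j\in S$,
$i\notin S$ and $i>0$, let $S^{j\to i}$ be $S$ with $j$ replaced by
$i$. In all other cases a term containing $S^{j\to i}$ is read as
zero.

Fix $k\ge1$. Let $e_{a,b}$ be the matrix unit $v_b\mapsto v_a$, and
put $Ew_S=w_{S^{k\to k-1}}$, $Fw_S=w_{S^{k-1\to k}}$ and
$Hw_S=q^{[k\in S]-[k-1\in S]}w_S$. The Chevalley generators, defined in
\cite[\S2.1]{CWZ} by comultiplications according to the sign of $a$
and by separate formulas for $k=1$, are the operators
\begin{align*}
E_{-k}&=e_{k,k-1}\otimes1+e_{-k,1-k}\otimes H
        +q^{e_{k-1,k-1}-e_{k,k}}\otimes E,\\
F_{-k}&=e_{1-k,-k}\otimes1+e_{k-1,k}\otimes H^{-1}
        +q^{e_{-k,-k}-e_{1-k,1-k}}\otimes F.
\end{align*}
The $k$-th Cartan generator multiplies $K_{(a|S)}$ by
$q^{\delta_{|a|,k}-[k\in S]}$.

We index the Chevalley generators by $\Z$, setting $X_{k-1}=E_{-k}$
and $X_{-k}=F_{-k}$. With $i=|c|$ and $j=|c+1|$, both formulas become
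\begin{equation}\label{X}
\begin{split}
X_cK_{(a|S)}={}&\delta_{a,c}\,K_{(a+1|S)}
 +\delta_{a,-c}\,q^{[j\in S]-[i\in S]}K_{(a-1|S)}\\
 &+q^{\delta_{a,c}-\delta_{a,c+1}}K_{(a|S^{j\to i})}.
\end{split}
\end{equation}
Define $U_\la=K_\la$ for typical $\la$, and
$U_\la=K_\la+qK_{\la^\LL}$ for atypical $\la$. We shall see that these
elements form the canonical basis.

\begin{lemma}\label{local}
Let $c\in\Z$, $i=|c|$ and $j=|c+1|$.
\begin{enumerate}
\item Let $\mu=(a|S)$ be typical. If $|a|=i$ and $j\in S$, put
$C=S\setminus\{j\}$. Then $X_cK_\mu=U_{\at{c+1,C}}$ for $a=c$, and
$X_cK_\mu=U_{\at{-c,C}}$ for $a=-c\ne0$. Otherwise $X_cK_\mu$ is a sum
of typical monomials with coefficients $1$.

\item Let $C$ be a core with $j\in C$, $i\notin C$ and $i>0$, and put
$C'=C^{j\to i}$. Then $X_cU_{\at{a,C}}=U_{\at{a',C'}}$, where $a'=\pm
j$ if $a=\pm i$, and $a'=a$ otherwise.

\item On the span of the monomials with any other core $C$, the
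operator $X_c$ is a sum of at most two maps of the form
\begin{equation}\label{pair}
K_\la\mapsto q^{-1}K_\mu,\qquad K_{\la^\LL}\mapsto K_\mu,\qquad
\text{other monomials}\mapsto0,
\end{equation}
with $\mu$ typical.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $|a|=i$ and $j\in S$, so that $i\notin S$. For $a=c\neq0$, for
$a=-c\ne0$ and for $a=c=0$, formula \eqref{X} gives respectively
\[
K_{\at{c+1,C}}+qK_{\at{c,C}},\qquad
K_{\at{-c,C}}+qK_{\at{-c-1,C}},\qquad
K_{\at{1,C}}+qK_{\at{-1,C}}.
\]
If $|a|=i$ and $j\notin S$, only the first two terms of \eqref{X} can
survive. If $|a|\ne i$, only the third can, and then $j\in S$, so
$|a|\neq j$. In both cases the surviving terms are typical and have
coefficient $1$.

(2) Here $|a|\ne j$. If $|a|=i$, then $i,j\in S$ and exactly one of
the first two terms survives. If $|a|\ne i$, only the third survives.
In both cases $X_cK_{\at{a,C}}=K_{\at{a',C'}}$. As $i$ and $j$ are
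adjacent, $a\mapsto a'$ is an increasing bijection
$\Z_C\to\Z_{C'}$, so it commutes with taking predecessors.

(3) If $i=0$ or $i\in C$, all three terms vanish. So let $i>0$ and
$i,j\notin C$. Then $X_cK_{\at{a,C}}=0$ unless $|a|\in\{i,j\}$. For
$j>0$ the four remaining values are those of the two maps \eqref{pair}
with
\[
\la=\at{c+1,C},\ \mu=(c+1\,|\,C\cup\{i\})
\quad\text{and}\quad
\la=\at{-c,C},\ \mu=(-c-1\,|\,C\cup\{i\}).
\]
For $j=0$ the two remaining values are those of the map \eqref{pair}
with $\la=\at{1,C}$ and $\mu=(0\,|\,C\cup\{1\})$.
\end{proof}

\subsection{The canonical basis}

\begin{proposition}\label{path}
For each atypical $\la$ there are a typical $\mu$ and integers
$c_1,\dots,c_r$ with $U_\la=X_{c_1}\cdots X_{c_r}K_\mu$.
\end{proposition}

\begin{proof}
Let $\la=\at{a,C}$ and $\la^\LL=\at{b,C}$. We use induction on
$m=\max(|a|,|b|)$. Note that $m\notin C$, and that $a=m$ or $b=-m$.

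If $m-1\notin C$, then $(a,b)$ is $(m,m-1)$, $(1-m,-m)$ or $(1,-1)$.
By Lemma~\ref{local}(1), $U_\la=X_{m-1}K_\mu$ for one of the typical
weights $\mu=(\pm(m-1)\,|\,C\cup\{m\})$.

If $m-1\in C$, then Lemma~\ref{local}(2) gives $U_\la=X_{m-1}U_\nu$
for a weight $\nu$ with core $C^{m-1\to m}$. Passing from $\la$ to
$\nu$ replaces $\pm m$ by $\pm(m-1)$ in the pair $(a,b)$, so it lowers
$m$ by one.
\end{proof}

Let $\widehat\cF$ consist of the formal sums $\sum p_\la K_\la$ in
which every weight that occurs is $\preceq$ some member of a finite
set. Maps on $\widehat\cF$ are required to be continuous, that is, to
commute with infinite sums. The proof of Lemma~\ref{local} shows that
the $X_c$ extend to $\widehat\cF$. For atypical $\la$ we have
$K_\la=\sum_{l\ge0}(-q)^lU_{\la^{(l)}}$, so each element of
$\widehat\cF$ has a unique expansion $\sum p_\la U_\la$. Write
$\bar p(q)=p(q^{-1})$.

\begin{theorem}\label{canonical}
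There is a unique anti-linear involution $u\mapsto\bar u$ of
$\widehat\cF$ that fixes the typical monomials, commutes with all the
$X_c$, and conjugates each Cartan generator to its inverse. The
canonical basis element of weight $\la$, that is, the unique
bar-invariant element of
$K_\la+\widehat\sum_{\nu\prec\la}q\Z[q]K_\nu$, is $U_\la$.
\end{theorem}

\begin{proof}
By Proposition~\ref{path} such an involution fixes every $U_\la$, so
it must be $\sum p_\la U_\la\mapsto\sum\bar p_\la U_\la$. This map
does have the required properties. A map \eqref{pair} sends each
$U_\nu$ to $0$, $K_\mu$ or $(q+q^{-1})K_\mu$. Hence, by
Lemma~\ref{local}, the matrix of $X_c$ in the basis $\{U_\nu\}$ has
bar-invariant entries. Also, a Cartan generator multiplies each
$U_\nu$ by a power of $q$.

If there were a second bar-invariant element of the stated form, its
difference with $U_\la$ would have a highest term $pK_\nu$ with
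$0\ne p\in q\Z[q]$. This $p$ is also the coefficient of $U_\nu$ in the
difference, so $\bar p=p$, which is impossible.
\end{proof}

\section{Representation theory of $\fg$}

\subsection{Translation functors}

Let $V=\C^{2|2n}$ be the natural module. Let $\Omega$ be the quadratic
Casimir element plus the constant $(\rho,\rho)$. It acts on $K(a|S)$
by the scalar $a^2-\sum_{s\in S}s^2$. If $\Omega$ has the single
eigenvalue $\omega$ on $M\in\cO^+$, put
\[
\tilde X_cM=\text{the generalized $(\omega+2c+1)$-eigenspace of
$\Omega$ on $V\otimes M$}.
\]
Extending additively gives an exact functor $\tilde X_c$ on $\cO^+$.
The classes of the Kac modules are linearly independent in the
Grothendieck group of $\cO^+$. On their span we define a linear map
$\psi$ to $\cF|_{q=1}$ by $\psi[K(\la)]=K_\la$. (It is called $j$ in
\cite{CWZ}.)

\begin{proposition}\label{translation}
If $M$ is projective or self-dual, then so is $\tilde X_cM$. If $M$
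has a Kac flag, then so does $\tilde X_cM$, and
$\psi[\tilde X_cM]=X_c\psi[M]$ at $q=1$.
\end{proposition}

\begin{proof}
If $M$ is projective, so are $V\otimes M$ and its direct summands,
because $\Hom(V\otimes M,-)\cong\Hom(M,V^*\otimes-)$. Since $\tau$
fixes the simple modules, $V$ among them, it commutes with
$V\otimes-$ and with taking generalized eigenspaces of $\Omega$. So it
commutes with $\tilde X_c$.

For the last assertion we may take $M=K(\la)$, $\la=(a|S)$, by
exactness. The module $V\otimes K(\la)$ is induced from the
$(\fg_0+\fg_+)$-module $V\otimes L^0(\la)$, and $V$ has a filtration
with factors $\C_\epsilon$, $\C^{2n}$, $\C_{-\epsilon}$ killed by
$\fg_+$. By the Pieri rule for $\fsp(2n)$, the module
$V\otimes K(\la)$ therefore has a Kac flag with one factor $K(\nu)$ for
each dominant $\nu$ among $\la\pm\epsilon$, $\la\pm\delta_t$. These
weights are
\[
(a+1|S),\qquad (a-1|S),\qquad (a|S^{j\to i})\ \text{ with }|i-j|=1.
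\]
They change the eigenvalue of $\Omega$ by $2a+1$, $-2a+1$ and
$j^2-i^2$ respectively. The change equals $2c+1$ exactly when $a=c$,
$a=-c$ and $(i,j)=(|c|,|c+1|)$ respectively. These are the three terms
of \eqref{X}.
\end{proof}

\begin{remark}
The translation functors $\tilde E_{-k}$ and $\tilde F_{-k}$ of
\cite{CWZ} are defined by projecting onto blocks, which are sorted by
$\mathrm{wt}(a|S)=\epsilon_{-|a|}-\sum_{s\in S}\epsilon_{-s}$. Among
the factors listed above, the terms of \eqref{X} are exactly those
that change $\mathrm{wt}$ by $\epsilon_{-|c+1|}-\epsilon_{-|c|}$. So
if the Kac factors of $M$ all have the same $\mathrm{wt}$, the two
projections keep the same factors of $V\otimes M$, and
$\tilde E_{-k}M=\tilde X_{k-1}M$, $\tilde F_{-k}M=\tilde X_{-k}M$.
This covers every module to which the functors are applied below.
\end{remark}

\subsection{The tilting and irreducible $\fg$-modules}

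The \emph{tilting module} $U(\la)$ is the indecomposable object of
$\cO^+$ that has a Kac flag starting with the submodule $K(\la)$ and
satisfies $\Ext^1_{\cO^+}(K(\nu),U(\la))=0$ for all $\nu$. Its
existence and uniqueness will come out of the proof.

\begin{theorem}[Cheng--Wang--Zhang]\label{main}
Let $\la\in X_+^{1|n}$.
\begin{enumerate}
\item For typical $\la$ we have $U(\la)=K(\la)=L(\la)$. For atypical
$\la$ we have $U(\la)\cong\tilde X_{c_1}\cdots\tilde X_{c_r}U(\mu)$
for some typical $\mu$ and integers $c_1,\dots,c_r$, and there is an
exact sequence
\[
0\to K(\la)\to U(\la)\to K(\la^\LL)\to0.
\]
\item $\psi[U(\la)]$ is the canonical basis element $U_\la$ at $q=1$.
\item $U(\la)$ is the projective cover of $L(\la^\LL)$, where
$\la^\LL$ means $\la$ if $\la$ is typical.
\item $U(\la)^\tau\cong U(\la)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A typical Kac module is simple, hence self-dual. It is projective by
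Lemma~\ref{typical} below, hence also injective, so it splits off from
any module containing it. This proves the theorem for typical $\la$.

Let $\la$ be atypical. Take $\mu$ and $c_1,\dots,c_r$ from
Proposition~\ref{path}, and put
\[
M=\tilde X_{c_1}\cdots\tilde X_{c_r}K(\mu).
\]
By Proposition~\ref{translation}, $M$ is projective and self-dual,
hence injective, and it has a Kac flag with the two factors $K(\la)$
and $K(\la^\LL)$. All weights of $K(\la^\LL)$ have smaller
$\epsilon$-coordinate than $\la$. So the weight space $M_\la$ is a
line, and $U(\fg_0)M_\la$ is a copy of $L^0(\la)$ killed by $\fg_+$.
If $K(\la)$ is the upper factor of the flag, this copy splits the
surjection $M\to K(\la)$. Thus in either case there is an exact
sequence
\[
0\to K(\la)\to M\to K(\la^\LL)\to0,
\]
in which the submodule $K(\la)$ is generated by $M_\la$.

\emph{Every homomorphism from $M$ to a simple module vanishes on
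$K(\la)$.} If one did not, the simple module would be $L(\la)$.
Applying $\tau$ would then embed $L(\la)$ in $M$. The image would
contain the line $M_\la$, and so would contain $K(\la)$. Then $K(\la)$
would be simple, contrary to Theorem~\ref{kac}.

Therefore $M$ has the same head as $K(\la^\LL)$, namely $L(\la^\LL)$.
So $M$ is the projective cover of $L(\la^\LL)$, and in particular it is
indecomposable. Being injective, it has all the defining properties of
$U(\la)$.

Let $U$ be any module with those properties. The inclusion
$K(\la)\to U$ extends to a map $M\to U$, since
$\Ext^1_{\cO^+}(K(\la^\LL),U)=0$. By self-duality the socle of $M$ is
simple, so it lies in $K(\la)$, and the extended map is one-to-one. It
splits because $M$ is injective, whence $U\cong M$. This proves (1),
(3) and (4), and (2) follows from (1) and Theorem~\ref{canonical}.
\end{proof}

\begin{corollary}[van der Jeugt \cite{V}]\label{vdJ}
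For atypical $\la$ there is an exact sequence
$0\to L(\la^\LL)\to K(\la)\to L(\la)\to0$. Consequently
$\ch L(\la)=\sum_{l\ge0}(-1)^l\ch K(\la^{(l)})$.
\end{corollary}

\begin{proof}
The image of a nonzero map $K(\kappa)\to K(\la)^\tau$ has head
$L(\kappa)$ and socle $L(\la)$. Comparing highest weights gives
$\dim\Hom(K(\kappa),K(\la)^\tau)\le\delta_{\kappa,\la}$. Let $P(\nu)$
be the projective cover of $L(\nu)$. By left exactness,
\[
[K(\la):L(\nu)]=\dim\Hom(P(\nu),K(\la)^\tau)
\]
is at most the multiplicity of $K(\la)$ in a Kac flag of $P(\nu)$.
Since $\LL$ is a bijection on the atypical weights, Theorem~\ref{main}
describes every $P(\nu)$, and that multiplicity is
$\delta_{\nu,\la}+\delta_{\nu,\la^\LL}$. As $K(\la)$ is not simple,
both $L(\la)$ and $L(\la^\LL)$ occur.
\end{proof}

\subsection{A standard lemma}

The next fact also goes back to Kac \cite{K}. We include the usual
argument so that the proof of Theorem~\ref{main} rests on
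Theorem~\ref{kac} alone.

\begin{lemma}\label{typical}
If $K(\mu)$ is simple, then it is projective in $\cO^+$.
\end{lemma}

\begin{proof}
Let $T_\pm$ span the top degree of the exterior algebra $U(\fg_\pm)$.
Then $T_\pm$ commutes with $\fsp(2n)$, has weight $\pm2n\epsilon$, and
satisfies $\fg_\pm T_\pm=0$. Let $v$ be a highest weight vector of
$K(\mu)$. By simplicity $K(\mu)=U(\fg_0)U(\fg_+)T_-v$. Comparing
$\epsilon$-coordinates shows that $T_+T_-v$ is nonzero, so it is a
nonzero multiple of $v$.

Let $N\to K(\mu)$ be a surjection in $\cO^+$. Since $N$ is semisimple
over $\fg_0$, we can lift $v$ to a $\fg_0$-highest weight vector $u$
of weight $\mu$. Then $T_+T_-u$ is again such a vector, and it is
killed by $\fg_+$. Hence $v\mapsto T_+T_-u$ defines a homomorphism
$K(\mu)\to N$, which splits the surjection up to a nonzero scalar.
\end{proof}

\end{document}
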